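\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Qlb}{\bar{\Q}_\ell}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius fields of compatible systems]{On the Frobenius fields of\\ compatible systems of Galois representations}
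\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_1,\rho_2$ be compatible systems of $\ell$-adic representations of a number field. Suppose that at a set of places of positive upper density the Frobenius field of $\rho_2$ is contained in that of $\rho_1$, up to a fixed number field. We show that such a containment then holds at every unramified place, and that this happens exactly when the adjoint representation of $\rho_2$ is potentially a summand of that of $\rho_1$. The dimensions are arbitrary and neither monodromy group need be connected.

If $\rho_2$ has generic monodromy, the only alternative is that the fields are linearly disjoint at almost all places. As applications we obtain: (a) a description of simple abelian varieties of any Albert type with the same Frobenius fields; (b) arbitrarily large non-isogenous families of such varieties; (c) a characterization of potentially abelian systems and of symmetric powers; and (d) multiplicity one theorems for newforms and K3 surfaces.
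\end{abstract}

\maketitle

\section{Introduction}

Representations of a Galois group are called \emph{potentially equivalent} when they are isomorphic on some open subgroup. Patankar and Rajan \cite{PR} determined how much of this relation follows from knowing the Frobenius eigenvalues, up to roots of unity, at a set of places of positive density. In this article we forget the eigenvalues and keep only the number field they generate. We determine how much of the representation can still be recovered.

Let $K$ be a number field with absolute Galois group $G_K$, and let $\Sigma$ be a finite set of places containing the archimedean ones. A \emph{compatible system} $\rho$ consists of continuous semisimple representations $\rho_\ell:G_K\to GL_n(\Q_\ell)$, one for each prime $\ell$, with the following property. For $v\notin\Sigma$ and $v\nmid\ell$, the representation $\rho_\ell$ is unramified at $v$, and the Frobenius element $\rho_\ell(\sigma_v)$ has a characteristic polynomial $P_v\in\Q[x]$ independent of $\ell$. The semisimplified cohomology of a smooth projective variety is an example. Systems with coefficients in a number field are included, by restriction of scalars.

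Fix an integer $m\geq1$ which kills all roots of unity in all number fields of degree at most $n!$. Let $E_v(\rho)$ be the \'etale $\Q$-algebra whose geometric points are the distinct numbers $\alpha^m$ with $P_v(\alpha)=0$. We call it the \emph{Frobenius algebra} at $v$. Its splitting field
\[
F_v(\rho)=\Q(\alpha^m \mid P_v(\alpha)=0)
\]
is the \emph{Frobenius field}. If two roots of $P_v$ have a common power, their $m$-th powers agree. Hence neither object changes when $m$ is replaced by a multiple. For an abelian variety, $E_v$ is the centre of the geometric endomorphism algebra of the reduction at $v$.

The \emph{algebraic monodromy group} of $\rho_\ell$ is the Zariski closure of its image. We write $\ad\rho_\ell$ for the conjugation action of $G_K$ on the Lie algebra of the derived group of its identity component. Densities of sets of places are natural densities, with places ordered by norm.

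Kulkarni, Patankar and Rajan \cite{KPR} proved that two elliptic curves, not both CM, are geometrically isogenous if their Frobenius fields agree at a set of places of positive upper density. This is one of the motivations given in \cite{PR}. Their proof uses the fact that an ordinary Weil number of degree two and prime norm is determined by its field, up to conjugation and roots of unity. This fails in higher degree, and equality of fields is not a Zariski closed condition on Frobenius elements.

For a single system, Khare \cite{Kh} showed that $\rho$ is potentially abelian if almost every $P_v$ splits over one fixed field. Burungale, Hida and Lai \cite{BHL} obtained the positive density version for simple abelian varieties with connected monodromy. They left open the disconnected case and the case of general compatible systems.

Two examples limit what one can hope to recover.

\begin{example}
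All symmetric powers of the Tate module of an elliptic curve have the same Frobenius fields as the curve. Twisting by an algebraic Hecke character affects the Frobenius fields only through a fixed number field. Thus the dimension and the centre of the monodromy group are both invisible.
\end{example}

\begin{example}\label{ex:IV}
For each $f\geq2$ there are $2^{f-1}$ absolutely simple non-CM abelian varieties of dimension $3f$ over a number field, pairwise non-isogenous over $\bar\Q$, whose Frobenius algebras are isomorphic at a set of places of density one. They have connected monodromy groups and are of Albert type IV. They are constructed in Section \ref{sub:example}.
\end{example}

\subsection{Theorems}
The main theorem says that, up to a fixed number field, the Frobenius fields and the potential equivalence class of the adjoint representation determine each other.

\begin{theorem}\label{thm:main}
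Let $\rho_1,\rho_2$ be compatible systems of $K$, of any dimensions. The following are equivalent.
\begin{enumerate}
\item There are a number field $M$ and a set $T$ of places of positive upper density such that $F_v(\rho_2)\subset M\cdot F_v(\rho_1)$ for $v\in T$.
\item There is a number field $M_0$ such that $F_v(\rho_2)\subset M_0\cdot F_v(\rho_1)$ for every $v\notin\Sigma$.
\item For some $\ell$, the representation $\ad\rho_{2,\ell}$ is isomorphic to a direct summand of $\ad\rho_{1,\ell}$ on an open subgroup of $G_K$.
\item The assertion in (3) holds for every $\ell$.
\end{enumerate}
In particular, if $F_v(\rho_1)=F_v(\rho_2)$ at a set of places of positive upper density, then $\ad\rho_{1,\ell}$ and $\ad\rho_{2,\ell}$ are potentially equivalent for every $\ell$.
\end{theorem}

\begin{remark}
The structure theorem of \cite{PR} assumes that one monodromy group is connected. Here no such hypothesis is made. The set $T$ may lie entirely in a component which acts by outer automorphisms on both groups.
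\end{remark}

Call a system \emph{generic} if for every $\ell$ its monodromy group is connected, has absolutely simple adjoint group, and satisfies the following condition: every automorphism of a maximal torus which preserves the multiset of weights comes from the Weyl group $W$. This holds when the groups are $GL_n$ with $n\geq2$, $GSp_{2g}$ or $SO_{2r+1}$, in the standard representation. For such systems, one common irrational number is enough.

\begin{theorem}\label{thm:disjoint}
Let $\rho_2$ be generic and $\rho_1$ arbitrary. Suppose that the conditions of Theorem \ref{thm:main} fail, and let $M$ be a number field. Then for $v$ in a set of density one, $\Gal(F_v(\rho_2)/\Q)\simeq W$ and
\[
F_v(\rho_2)\cap\bigl(M\cdot F_v(\rho_1)\bigr)=\Q .
\]
\end{theorem}

\subsection{Abelian varieties}
Let $A$ be an absolutely simple abelian variety over $K$. Let $E$ be the centre of $\End(A_{\bar K})\otimes\Q$, let $d^2$ be the dimension of this algebra over $E$, and put $r=2\dim A/(d[E:\Q])$.

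\begin{theorem}\label{thm:av}
Let $A,B$ be absolutely simple abelian varieties over $K$, and assume that the monodromy groups of $A$ are connected. Suppose that $E_v(A)\simeq E_v(B)$ at a set of places of positive upper density. Then $\ad V_\ell(A)$ and $\ad V_\ell(B)$ are the same Lie algebra $\mathfrak g$ for every $\ell$, and the following hold.
\begin{enumerate}
\item For infinitely many $\ell$, the two Tate modules differ only by dualizing tensor factors. Precisely, let $\mathfrak g\otimes\Qlb=\bigoplus\mathfrak g_i$ be the decomposition into simple ideals. If $\bigotimes U_i$ is an irreducible $\mathfrak g$-constituent of one of $V_\ell(A)\otimes\Qlb$ and $V_\ell(B)\otimes\Qlb$, then the other has a constituent $\bigotimes U_i'$ with $U_i'\simeq U_i$ or $U_i'\simeq U_i^\vee$ for each $i$.
\item The varieties $A$ and $B$ are isogenous over $\bar K$ in each of the following cases:
\begin{enumerate}
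\item $A$ is not of type IV;
\item $A$ is of type IV, every embedding of $E$ occurs in $\Lie(A_{\bar K})$, and $r$ is not a product of two integers $\geq3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The varieties of Example \ref{ex:IV} have $r=3$, so the condition on $\Lie(A_{\bar K})$ cannot be dropped.

\subsection{Applications}
The first corollary settles, in qualitative form, the two cases left open in \cite{BHL}.

\begin{corollary}\label{cor:abelian}
A compatible system is potentially abelian if and only if its Frobenius fields lie in a fixed number field at a set of places of positive upper density.
\end{corollary}

The next one recognizes tensor constructions from Frobenius fields.

\begin{corollary}\label{cor:tensor}
Suppose that condition (1) of Theorem \ref{thm:main} holds, and that the derived group of the connected monodromy group of $\rho_{1,\ell}$ is simply connected. Then over $\Qlb$, on an open subgroup of $G_K$, the representation $\rho_{2,\ell}$ is a sum of twists by characters of constituents of tensor powers of $\rho_{1,\ell}$. If $\rho_1$ comes from a non-CM elliptic curve, it is a sum of twisted symmetric powers.
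\end{corollary}

\begin{corollary}\label{cor:forms}
Let $h_1,h_2$ be newforms of weight at least two, with $h_2$ not of CM type. If $F_p(h_2)\subset F_p(h_1)$ at a set of primes of positive upper density, then $h_2$ is the twist of a Galois conjugate of $h_1$ by a Dirichlet character.
\end{corollary}

\begin{corollary}\label{cor:K3}
Let $X_1,X_2$ be K3 surfaces over $K\subset\C$ whose rational transcendental Hodge structures have dimension at least five and endomorphism algebra $\Q$. If $F_v(H^2(X_2))\subset F_v(H^2(X_1))$ at a set of places of positive upper density, then these Hodge structures are isomorphic.
\end{corollary}

\begin{remark}
We state what is not proved. The results concern densities, and give no power saving towards the bound of Lang--Trotter type conjectured in \cite{KPR}. We obtain linear disjointness only when one system is generic. Part (1) of Theorem \ref{thm:av} concerns $\ell$-adic representations, and we do not realize it by algebraic correspondences.
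\end{remark}

\subsection{Outline of the proof}
We look for primes $\ell$ which split completely in $F_v(\rho_1)$ but not in $F_v(\rho_2)$, and sieve the places $v$ by this condition. For two elliptic curves, this way of using many primes $\ell$ is an argument of Serre recorded in \cite{KPR}. The use of Larsen's theorem \cite{La} for general systems is suggested in \cite{BHL}, where rational Borel subgroups are counted in the connected case. Comparing groups through the splitting fields of their tori is modelled on the work of Prasad and Rapinchuk \cite{PrR}.

The main point is to treat all components of the monodromy group at once. We view a Frobenius element only as an automorphism of a Chevalley group over $\F_\ell$, and prove two estimates that are uniform over all cosets of the inner automorphisms. A positive proportion of each coset fixes a rational Borel subgroup transversally (Lemma \ref{lem:split}). A positive proportion has an $m$-th power with an irrational eigenvalue (Lemma \ref{lem:nonsplit}). The second estimate rests on the fact that power maps do not collapse a component of a semisimple group, which appears in characteristic zero in \cite{PR}.

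\section{Algebraic formulation of Theorem \ref{thm:main}}

Put $\rho=\rho_1\oplus\rho_2$. From now on $n$ is the dimension of $\rho$ and $m$ is chosen accordingly. Let $\Gamma_\ell$ be the image of $\rho_\ell$. Let $G_\ell$, $G_{1,\ell}$, $G_{2,\ell}$ be the monodromy groups of $\rho_\ell$, $\rho_{1,\ell}$, $\rho_{2,\ell}$. They are reductive. We drop the index $\ell$ when it is fixed.

\subsection{Monodromy groups}
We use the following known results, valid for any compatible system.

\begin{enumerate}
\item[(A)] (Serre; see \cite[6.12, 6.14]{LP}.) The finite Galois extension $K^0/K$ with $G_{K^0}=\rho_\ell^{-1}(G_\ell^0)$ is independent of $\ell$. So is the subtorus of $\G_m^n$ obtained by diagonalizing a maximal torus of $G^0_\ell$, up to permutation of the coordinates.
\item[(B)] (Hui \cite[Theorem 3.19]{Hu}.) The semisimple rank of $G_\ell^0$ is independent of $\ell$.
\item[(C)] (Larsen \cite[Theorem 3.17]{La}.) Let $G^{ss}$ be the quotient of $G^0$ by its radical, and $\tilde G$ the simply connected cover of $G^{ss}$. Let $\tilde\Gamma\subset\tilde G(\Q_\ell)$ be the preimage of the image of $\Gamma\cap G^0$ in $G^{ss}(\Q_\ell)$. For $\ell$ in a set of Dirichlet density one, $\tilde\Gamma$ is a hyperspecial maximal compact subgroup.
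\item[(D)] (Serre, Rajan \cite[Theorem 3]{Ra}.) If a finitely ramified $\ell$-adic representation has connected monodromy group, then the places whose Frobenius class lies in a given proper closed conjugation-invariant subset have density zero.
\end{enumerate}

Put $e=[K^0:K]$, so that $\gamma^e\in G^0$ for all $\gamma\in\Gamma$. Let $H=H_\ell$ be the product of the simple factors of $\tilde G$ which act trivially in $\rho_{1,\ell}$. Then
\[
\tilde G=\tilde G_1\times H ,
\]
and the conjugation action of $\Gamma$ preserves both factors.

\begin{lemma}\label{lem:H}
The assertion in Theorem \ref{thm:main}(3) holds at $\ell$ if and only if $H_\ell$ is trivial. This condition is independent of $\ell$.
\end{lemma}

\begin{proof}
If $H$ is trivial, then $\ad\rho_{1,\ell}=\Lie\tilde G$, and $\ad\rho_{2,\ell}$ is a quotient of this semisimple representation. If $H$ is not trivial, then $H$ acts non-trivially on $\ad\rho_{2,\ell}$ and trivially on $\ad\rho_{1,\ell}$. The Zariski closure of any open subgroup of $\Gamma$ contains $G^0$, so (3) fails at $\ell$. Finally, the rank of $H_\ell$ is the difference of the semisimple ranks of $G_\ell^0$ and $G^0_{1,\ell}$, and (B) applies to both.
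\end{proof}

\begin{lemma}\label{lem:M0}
There is a finite Galois extension $M_0/\Q$ such that $G_\ell^0$ is split for all but finitely many primes $\ell$ which split completely in $M_0$.
\end{lemma}

\begin{proof}
Among the places outside $\Sigma$ which split completely in $K^0$, choose $v_0$ such that $P_{v_0}$ has the largest number of distinct roots. Let $M_0$ be the splitting field of $P_{v_0}$, and let $\ell$ split completely in $M_0$, with $v_0\nmid\ell$.

The Frobenius elements of the places considered are Zariski dense in $G^0_\ell$. Hence this largest number is the number of distinct weights of $\rho_\ell$. Let $S$ be a maximal $\Q_\ell$-torus of $G^0_\ell$ containing the semisimple part $s$ of $\rho_\ell(\sigma_{v_0})$. Distinct weights take distinct values at $s$, and these values lie in $\Q_\ell$. So $\Gal(\Qlb/\Q_\ell)$ fixes every weight. The weights generate $X^*(S)$, and therefore $S$ is split.
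\end{proof}

\subsection{Good primes and a sieve}
Call $\ell$ \emph{good} if $G^0_\ell$ is split and $\tilde\Gamma_\ell$ is hyperspecial. By (C) and Lemma \ref{lem:M0}, infinitely many good primes split completely in any given number field.

Let $\ell$ be good. Then $\tilde\Gamma=\cG(\Z_\ell)$ for a split simply connected group scheme $\cG=\cG_1\times\cH$ over $\Z_\ell$ with generic fibre $\tilde G_1\times H$. The group $\Gamma$ normalizes $\tilde\Gamma$. It therefore fixes the corresponding hyperspecial point of the building, and acts on $\cG$ \cite[3.4, 3.8]{Ti}. Reducing this action modulo $\ell$ gives a homomorphism
\[
\bar\rho_\ell:G_K\to\Aut(\cG_{\F_\ell})
\]
with finite image $\bar\Gamma_\ell$. By the definition of $\tilde\Gamma$, this image contains the group $\Delta_\ell$ of inner automorphisms by elements of $\cG(\F_\ell)$. The group $\Delta_\ell$ is normal in $\bar\Gamma_\ell$. It is generated by elements of order $\ell$, because $\cG(\F_\ell)$ is generated by root elements.

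\begin{proposition}\label{prop:sieve}
Let $c>0$ and let $\Lambda$ be an infinite set of good primes. For $\ell\in\Lambda$, let $C_\ell\subset\bar\Gamma_\ell$ be a conjugation-invariant subset containing at least a proportion $c$ of every coset of $\Delta_\ell$. Let $T$ be a set of places such that, for each $\ell\in\Lambda$, the $v\in T$ with $\bar\rho_\ell(\sigma_v)\in C_\ell$ have density zero. Then $T$ has density zero.
\end{proposition}

\begin{proof}
Put $L_0=K$. Given $L_{j-1}$, choose $\ell=\ell_j\in\Lambda$ larger than $[L_{j-1}:K]$. Let $L_j$ be the compositum of $L_{j-1}$ and the field cut out by $\bar\rho_\ell$.

The subgroup $N=\bar\rho_\ell(G_{L_{j-1}})$ is normal in $\bar\Gamma_\ell$, of index less than $\ell$. It contains every element of order $\ell$, and hence contains $\Delta_\ell$. Each fibre of $\Gal(L_j/K)\to\Gal(L_{j-1}/K)$ is mapped bijectively by $\bar\rho_\ell$ onto a coset of $N$. So at least a proportion $c$ of each fibre is mapped into $C_\ell$.

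By induction, the elements of $\Gal(L_j/K)$ which avoid all of $C_{\ell_1},\dots,C_{\ell_j}$ form a proportion at most $(1-c)^j$. By the Chebotarev density theorem, the upper density of $T$ is at most $(1-c)^j$ for every $j$.
\end{proof}

\subsection{Automorphisms fixing a Borel subgroup}
In this subsection and the next, $\mathbf G$ is a split simply connected semisimple group of rank at most $n$ over $\F_\ell$, and $\theta$ is an arbitrary $\F_\ell$-automorphism of $\mathbf G$. Only finitely many root systems occur. All constants depend only on $n$ and $m$.

Let $\mathbf B\supset\mathbf T$ be a Borel subgroup and a maximal torus over $\F_\ell$. All such pairs are conjugate under $\mathbf G(\F_\ell)$. Hence some $y_0=\Int(g_0)\theta$ with $g_0\in\mathbf G(\F_\ell)$ preserves $\mathbf B$ and $\mathbf T$. It permutes the roots and preserves their heights. For an orbit $O$ of roots put $\alpha_O=\sum_{\alpha\in O}\alpha$. The roots in $O$ all have the same sign, so $\alpha_O\neq0$. For $t\in\mathbf T$, the automorphism $\Int(t)y_0$ permutes the root spaces in $O$ cyclically. Its characteristic polynomial on their sum is
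\begin{equation}\label{eq:orbit}
x^{|O|}-c_O\,\alpha_O(t),\qquad c_O\in\F_\ell^* .
\end{equation}

We say that an automorphism $y$ fixes $\mathbf B$ \emph{transversally} if $y(\mathbf B)=\mathbf B$ and $1-dy$ is invertible on $\Lie\mathbf G/\Lie\mathbf B$, the tangent space of the flag variety at $\mathbf B$.

\begin{lemma}\label{lem:split}
There is $c_1>0$ such that for all large $\ell$ and all $\theta$, at least a proportion $c_1$ of the $g\in\mathbf G(\F_\ell)$ have the property that $\Int(g)\theta$ fixes some $\F_\ell$-rational Borel subgroup transversally.
\end{lemma}

\begin{proof}
We count pairs $(g,\mathbf B)$ with this property. For fixed $\mathbf B$, the automorphism $\Int(g)\theta$ preserves $\mathbf B$ exactly when $g=bg_0$ with $b\in\mathbf B(\F_\ell)$. Write $b=tu$ with $t\in\mathbf T$ and $u$ unipotent. The filtration of $\Lie\mathbf G/\Lie\mathbf B$ by height is stable under $\mathbf B$ and $y_0$, and $u$ acts trivially on its graded pieces. By \eqref{eq:orbit},
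\[
\det\bigl(1-\Ad(b)\,dy_0\mid\Lie\mathbf G/\Lie\mathbf B\bigr)=\prod_{O<0}\bigl(1-c_O\,\alpha_O(t)\bigr).
\]
The characters $\alpha_O$ are non-zero and belong to a finite list. So each factor vanishes on a proportion $O(1/\ell)$ of $\mathbf T(\F_\ell)$. For large $\ell$, at least half of the elements $b$ give a transversal fixed point. Summing over $\mathbf B$, the number of pairs is at least $|\mathbf G(\F_\ell)|/2$.

A transversal fixed point of $y$ is an isolated point of the intersection of the graph of $y$ with the diagonal, in the square of the flag variety. Embed the flag variety by the line bundle attached to the sum of the fundamental weights, which is invariant under all automorphisms of $\mathbf G$. The graph and the diagonal then have the same degree $\delta$, depending only on the root system. By B\'ezout's inequality each $g$ occurs in at most $\delta^2$ pairs. The lemma follows.
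\end{proof}

\subsection{Automorphisms with an irrational eigenvalue}

\begin{lemma}\label{lem:nonsplit}
Suppose that $\mathbf G$ is non-trivial. For all large $\ell$ and all $\theta$, the polynomial
\[
\chi(g,x)=\det\bigl(x-(\Ad(g)\,d\theta)^m\mid\Lie\mathbf G\bigr)
\]
fails to split over $\F_\ell$ for at least one third of the $g\in\mathbf G(\F_\ell)$.
\end{lemma}

\begin{proof}
The polynomial $\chi$ is monic over the normal domain $R=\F_\ell[\mathbf G]$, and its constant term is a unit. Suppose that it splits into linear factors over the fraction field of $R$. Its roots are then units of $R$. A unit on a connected algebraic group is a constant multiple of a character, so the roots are constant. Thus $\chi(g,x)$ is independent of $g\in\mathbf G(\bar\F_\ell)$. But for $g=tg_0$ with $t\in\mathbf T(\bar\F_\ell)$, the roots of \eqref{eq:orbit} take infinitely many values, and so do their $m$-th powers. This is a contradiction.

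Hence $\chi$ has a monic irreducible factor $P\in R[x]$ of degree $k\geq2$. Let $Z\subset\mathbf G\times\mathbb A^1$ be its zero locus, and put $D=\dim\mathbf G=\dim Z$. Use a fixed affine embedding of the Chevalley group over $\Z$. Then $\chi$ has bounded degree, whatever $\theta$ is. So $Z$, being a component of $\{\chi=0\}$, has bounded degree. It is irreducible over $\F_\ell$, and the Lang--Weil estimate \cite{LW} gives
\[
|Z(\F_\ell)|\leq\ell^D\bigl(1+O(\ell^{-1/2})\bigr).
\]

Take $\ell>D$, and let $\delta\in R$ be the first non-zero principal subresultant of $\chi$ and $\partial\chi/\partial x$. It has bounded degree, so it vanishes at $O(\ell^{D-1})$ rational points. Where $\delta(g)\neq0$, the polynomial $\chi(g,x)$ has the generic number of distinct roots, and so $P(g,x)$ has $k$ distinct roots. If moreover $\chi(g,x)$ splits, then $g$ lies below $k\geq2$ points of $Z(\F_\ell)$.

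Since $|\mathbf G(\F_\ell)|=\ell^D(1+O(1/\ell))$, the proportion of $g$ for which $\chi(g,x)$ splits is at most $\frac12+O(\ell^{-1/2})$.
\end{proof}

\subsection{Inner automorphisms}
Theorems \ref{thm:disjoint} and \ref{thm:av} need finer information, but only for inner automorphisms. Let $\mathbf G$ be as above, with adjoint group $\mathbf G^{ad}$ and Weyl group $W$. The maximal $\F_\ell$-tori of $\mathbf G^{ad}$ are classified up to conjugacy by the conjugacy class $w$ in $W$ through which Frobenius acts on their characters. A regular semisimple element is of \emph{type} $w$ if its torus is. We use the following known estimate.

\begin{enumerate}
\item[(E)] (\cite[Proposition 4.6]{JKZ}, \cite[\S3.3]{BHL}.) For large $\ell$, the regular semisimple elements of type $w$ form at least a proportion $1/(2|W|)$ of each coset in $\mathbf G^{ad}(\F_\ell)$ of the image of $\mathbf G(\F_\ell)$.
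\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $G'$ be a split connected reductive group over $\Q_\ell$, and $\cG^{ad}$ a split model of its adjoint group over $\Z_\ell$. Let $y\in\cG^{ad}(\Z_\ell)$ have regular semisimple reduction of type $w$. Then there is an unramified maximal torus $S\subset G'$, on whose characters Frobenius acts by $w$, which contains every element of $G'$ lying above a power of $y$.
\end{lemma}

\begin{proof}
Lift the torus containing $\bar y$ to a maximal torus $\mathcal T$ of $\cG^{ad}$. The conjugation map $\cG^{ad}\times\mathcal T\to\cG^{ad}$ is smooth at $(1,\bar y)$, since $\bar y$ is regular. By Hensel's lemma we may conjugate $\mathcal T$ so that it contains $y$. Let $S$ be the preimage of its generic fibre. As $G'$ is split, the Galois group acts on $X^*(S)$ through $W$. This action is determined by the action on the roots.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

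Conditions (3) and (4) are equivalent by Lemma \ref{lem:H}, and (2) implies (1). It remains to prove that (1) implies (3) and that (4) implies (2).

\subsection{Splitting of $\ell$ in the Frobenius fields}
For a good prime $\ell$ and $y\in\bar\Gamma_\ell$, let $y_1$ and $y_H$ be the induced automorphisms of $\cG_{1,\F_\ell}$ and $\cH_{\F_\ell}$.

\begin{lemma}\label{lem:local}
Let $\ell$ be good, let $v\notin\Sigma$ with $v\nmid\ell$, and put $y=\bar\rho_\ell(\sigma_v)$.
\begin{enumerate}
\item If $y_1$ fixes a rational Borel subgroup transversally, then $\ell$ splits completely in $F_v(\rho_1)$.
\item If the characteristic polynomial of $(dy_H)^m$ does not split over $\F_\ell$, then $\ell$ does not split completely in $F_v(\rho_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_i=\rho_{i,\ell}(\sigma_v)$.

(1) The element $\gamma_1$ acts on the smooth $\Z_\ell$-scheme of Borel subgroups of $\cG_1$. By Hensel's lemma, a transversal fixed point in the special fibre lifts to a fixed point over $\Z_\ell$. Hence $\gamma_1$ normalizes a Borel subgroup $B$ of $G_1^0$ defined over $\Q_\ell$. Since $\gamma_1^e\in G_1^0$ and $B$ is its own normalizer there, we get $\gamma_1^e\in B(\Q_\ell)$. The group $G_1^0$ is split, so $B$ is triangularizable over $\Q_\ell$. Thus the eigenvalues of $\gamma_1^{em}$, which generate $F_v(\rho_1)$, lie in $\Q_\ell$.

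(2) The Lie algebra of $H$ acts trivially in $\rho_{1,\ell}$, so it embeds equivariantly in $\End(\rho_{2,\ell})$. The eigenvalues of $\sigma_v^m$ on it are therefore quotients of eigenvalues of $\gamma_2^m$. If $\ell$ split completely in $F_v(\rho_2)$, they would lie in $\Q_\ell$. They are integral, as $\Lie\cH$ is a stable lattice, and so the reduced characteristic polynomial would split.
\end{proof}

\subsection{Proof that (1) implies (3)}
We may take $M$ Galois over $\Q$. Suppose that (3) fails, so that $H_\ell\neq1$ for every $\ell$. Let $\Lambda$ be the set of large good primes which split completely in $M$. Let $C_\ell$ be the set of $y\in\bar\Gamma_\ell$ satisfying the hypotheses of both parts of Lemma \ref{lem:local}. It is invariant under conjugation.

A coset of $\Delta_\ell$ is parametrized, with fibres of equal size, by the pairs $(g_1,h)\in\cG_1(\F_\ell)\times\cH(\F_\ell)$. The first hypothesis involves only $g_1$, and the second only $h$. By Lemmas \ref{lem:split} and \ref{lem:nonsplit}, the set $C_\ell$ contains at least a proportion $c_1/3$ of the coset.

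If $v\nmid\ell$ and $\bar\rho_\ell(\sigma_v)\in C_\ell$, then $\ell$ splits completely in $M\cdot F_v(\rho_1)$ and not in $F_v(\rho_2)$. Hence $v\notin T$. By Proposition \ref{prop:sieve}, the set $T$ has density zero, contrary to (1).

\subsection{Proof that (4) implies (2)}
Take $M_0$ from Lemma \ref{lem:M0}, and fix $v\notin\Sigma$. Let $\ell$ split completely in $M_0\cdot F_v(\rho_1)$. Discarding finitely many $\ell$, we may assume that $v\nmid\ell$ and that $G^0$ is split.

Let $s\in G^0(\Q_\ell)$ be the semisimple part of $\rho_\ell(\sigma_v)^{em}$, and let $S$ be a maximal torus of $G^0$ containing it. Since $H$ is trivial, the map
\[
S\to G_1\times G^0/[G^0,G^0]
\]
has finite kernel. So there is $N\geq1$ such that every weight $\mu$ of $\rho_{2,\ell}$ satisfies
\[
N\mu=\psi+\sum_i a_i\lambda_i ,
\]
where $\psi$ is a character of $G^0$, the $\lambda_i$ are weights of $\rho_{1,\ell}$, and $a_i\in\Z$.

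We have $\psi(s)\in\Q_\ell$ because $G^0$ is split. We have $\lambda_i(s)\in\Q_\ell$ because $\ell$ splits completely in $F_v(\rho_1)$. Hence every $\mu(s)^N$ lies in $\Q_\ell$. These numbers generate $F_v(\rho_2)$, so $\ell$ splits completely in that field.

Thus all but finitely many primes which split completely in the Galois extension $M_0\cdot F_v(\rho_1)$ of $\Q$ also split completely in $F_v(\rho_2)$. By the Chebotarev density theorem, $F_v(\rho_2)\subset M_0\cdot F_v(\rho_1)$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:disjoint}}

Let $n_2$ be the dimension of $\rho_2$, and let $S_0\subset\G_m^{n_2}$ be the torus attached to $\rho_2$ by (A). It is defined over $\Q$. By genericity, the automorphisms of $S_0$ induced by permutations of the coordinates form the Weyl group of $G_{2,\ell}$, for every $\ell$. We denote this group by $W$.

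\subsection{The Galois group embeds in $W$}
Since $G_{2,\ell}$ is connected, the $m$-th powers of the roots of $P_v(\rho_2)$ can be ordered so as to give a point $t_v\in S_0(\bar\Q)$. Consider the two conditions:
\begin{itemize}
\item $t_v\notin\tau S_0$ for every permutation $\tau$ with $\tau S_0\neq S_0$;
\item distinct weights take distinct values at $t_v$.
\end{itemize}
By (D) they hold for $v$ in a set $T_0$ of density one. For such $v$, the orderings which lie in $S_0$ are permuted simply transitively by $W$. The group $\Gal(\bar\Q/\Q)$ acts on these orderings and commutes with $W$. This gives an embedding
\[
\iota_v:\Gal(F_v(\rho_2)/\Q)\hookrightarrow W ,
\]
well defined up to conjugacy.

\subsection{Every conjugacy class occurs}
We may take $M$ Galois. Let $W_v\subset W$ be the image under $\iota_v$ of the absolute Galois group of $M\cdot F_v(\rho_1)$. For $w\in W$, let $T_w$ be the set of $v\in T_0$ for which $W_v$ contains no conjugate of $w$. We claim that $T_w$ has density zero.

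By hypothesis $H_\ell\neq1$. As $G_{2,\ell}$ has simple adjoint group, $H_\ell=\tilde G_{2,\ell}$. As $G_{2,\ell}$ is connected, $\Gamma_\ell$ acts on $H_\ell$ through its adjoint group. For a large good prime $\ell$ which splits completely in $M$, let $C_\ell$ be the set of $y\in\bar\Gamma_\ell$ such that $y_1$ fixes a rational Borel subgroup transversally and $y_H$ is regular semisimple of type $w$. By Lemma \ref{lem:split} and (E), it contains at least a proportion $c_1/(2|W|)$ of each coset of $\Delta_\ell$.

Suppose that $v\in T_0$, $v\nmid\ell$ and $\bar\rho_\ell(\sigma_v)\in C_\ell$. By Lemma \ref{lem:local}, the prime $\ell$ splits completely in $M\cdot F_v(\rho_1)$. By Lemma \ref{lem:lift}, the element $\rho_{2,\ell}(\sigma_v)$ lies in an unramified maximal torus on whose characters Frobenius acts by $w$. So $\ell$ is unramified in $F_v(\rho_2)$, and $\iota_v$ sends its Frobenius class to the class of $w$. (In a Weyl group $w$ and $w^{-1}$ are conjugate, so conventions do not matter.) Hence $v\notin T_w$, and the claim follows from Proposition \ref{prop:sieve}.

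Thus for $v$ in a set of density one, $W_v$ meets every conjugacy class of $W$. By Jordan's lemma, $W_v=W$. This gives both assertions of Theorem \ref{thm:disjoint}. \qed

\section{Proof of Theorem \ref{thm:av}}

Let $\rho_1,\rho_2$ be the systems attached to $A,B$. They are semisimple by \cite{Fa}. Let $T$ be the given set of places. For $v\in T$ we have $F_v(\rho_1)=F_v(\rho_2)$. Theorem \ref{thm:main}, applied in both directions, gives $\tilde G=\tilde G_1=\tilde G_2$ for every $\ell$. Let $\mathfrak g$ be its Lie algebra and $W$ its Weyl group. The action of $\Gamma$ on $\tilde G$ factors through the connected group $G_1$, and hence through the adjoint group $G^{ad}$.

\subsection{Stabilizers of weights}
For $i=1,2$, let $W(i)$ be the set of elements of $W$ which fix some weight of $\rho_{i,\ell}$. It is a union of conjugacy classes.

\begin{lemma}\label{lem:fix}
For all but finitely many good $\ell$, we have $W(1)=W(2)$.
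\end{lemma}

\begin{proof}
Suppose not. For infinitely many good $\ell$ choose $w$ lying in exactly one of the two sets. Let $C_\ell$ consist of the regular semisimple elements of type $w$ in $\bar\Gamma_\ell$. By (E) and Proposition \ref{prop:sieve}, it is enough to show that the $v\in T$ with $\bar\rho_\ell(\sigma_v)\in C_\ell$ have density zero.

For such $v\nmid\ell$, put $s=\rho_\ell(\sigma_v)^{em}\in G^0$. By Lemma \ref{lem:lift}, it lies in an unramified maximal torus $S$ on whose characters Frobenius acts by $w$.

For a weight $\lambda$ and $w'\in W$, the difference $w'\lambda-\lambda$ lies in the root lattice. The finitely many non-zero differences form a $W$-stable set. The condition that one of them is trivial on the $em$-th power of an element defines a proper closed invariant subset of $G^{ad}$. By (D), outside a set of places of density zero, $(w\lambda)(s)=\lambda(s)$ holds only if $w\lambda=\lambda$.

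For the remaining $v$, the number $\lambda(s)$ lies in $\Q_\ell$ exactly when $w\lambda=\lambda$. So $E_v(\rho_i)$ has a $\Q_\ell$-point exactly when $w\in W(i)$. The two algebras are therefore not isomorphic, and $v\notin T$.
\end{proof}

\subsection{Proof of Part (1)}
Fix $\ell$ as in Lemma \ref{lem:fix}, and work over $\Qlb$. By Faltings' theorem, $V_\ell(A)$ is the sum of $d$ copies of irreducible representations $V_\sigma$ of $G^0$, indexed by the embeddings $\sigma$ of $E$. Each has dimension $r$. By Pink \cite[Corollary 5.11]{Pi}, every non-trivial tensor factor of $V_\sigma$ is minuscule. Hence the weights of $V_\sigma$ form one $W$-orbit of size $r$. In particular, the stabilizers $W_\lambda$ of the weights $\lambda$ of $\rho_1$ all have the same order. The same holds for $\rho_2$.

Let $\lambda$ be a weight of $\rho_1$. The group $W_\lambda$ is a parabolic subgroup of $W$. A Coxeter element $w$ of $W_\lambda$ has the same fixed space as $W_\lambda$. By Lemma \ref{lem:fix}, $w$ fixes a weight $\mu$ of $\rho_2$, and so $W_\lambda\subset W_\mu$. In the same way $W_\mu\subset W_{\lambda'}$ for some weight $\lambda'$ of $\rho_1$. Comparing orders gives $W_\lambda=W_\mu$.

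Let $\lambda_i,\mu_i$ be the components of these weights on $\mathfrak g_i$. They have the same stabilizer in the Weyl group of $\mathfrak g_i$, so one vanishes exactly when the other does. If they are non-zero, they are minuscule. Their stabilizer is then a maximal parabolic subgroup, whose fixed space is a line, so they are proportional. Both take only the values $0,\pm1$ on coroots. Hence $\mu_i=\pm\lambda_i$.

The minuscule representation with weight $-\lambda_i$ is dual to the one with weight $\lambda_i$. The argument is symmetric in $A$ and $B$, and Part (1) follows.

\subsection{Proof of Part (2)}
If $A$ is not of type IV, a polarization makes $V_\sigma$ a self-dual $\mathfrak g$-module, so all its tensor factors are self-dual. In case (b), at most one tensor factor is not self-dual, since such a factor has dimension at least three.

In both cases, Part (1) gives an irreducible constituent $V'$ of $V_\ell(B)$ isomorphic as a $\mathfrak g$-module to $V_\sigma$ or to $V_\sigma^\vee\simeq V_{\bar\sigma}$. After renaming $\sigma$, the space $\Hom_{\mathfrak g}(V_\sigma,V')$ is a line. So
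\[
V'\simeq V_\sigma\otimes\psi
\]
for a character $\psi$ of $G^0$. We regard $\psi$ also as a character of $G_{K^0}$. It occurs in $V'\otimes V_\sigma^\vee$, and so it is Hodge--Tate.

Fix an embedding $K^0\hookrightarrow\Qlb$. The corresponding Hodge--Tate weights of $V_\sigma$ and $V'$ lie in $\{0,1\}$. In $V_\sigma$ the two weights occur with multiplicities proportional to those of $\sigma$ and $\bar\sigma$ in $\Lie(A)\otimes_{K^0}\Qlb$. Both are positive. This is the hypothesis in case (b), and it is automatic in case (a), where $E$ is totally real.

It follows that all Hodge--Tate weights of $\psi$ vanish. Hence $\psi$ has finite order \cite[Chapter III]{Se}, and it is trivial because $G^0$ is connected. Therefore $\Hom_{G_{K^0}}(V_\ell(A),V_\ell(B))\neq0$. By Faltings' theorem, the simple varieties $A$ and $B$ are isogenous over $K^0$. \qed

\subsection{Construction of Example \ref{ex:IV}}\label{sub:example}
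Let $E$ be a CM field of degree $2f$ whose only automorphisms are the identity and complex conjugation. Let $\tau_1,\dots,\tau_f$ represent its infinite places. Take a Hermitian space of dimension three over $E$, of signature $(2,1)$ at $\tau_1$ and $(3,0)$ at the other places.

The associated family of abelian varieties has geometric monodromy group $SL_3^f$ over $\Qlb$, by the Borel density theorem. By Hilbert irreducibility \cite[\S10.6]{Se2}, it has a member $A$ over a number field with the same derived monodromy group. This group acts on $H^1(A)$ by the sum of the $f$ standard representations and their duals.

For $J\subset\{2,\dots,f\}$, choose abelian varieties $C,C'$ with complex multiplication by $E$ whose types differ exactly at the places in $J$. We choose them so that the polarizable Hodge structure
\[
H^1(A)\otimes_E\Hom_E\bigl(H^1(C'),H^1(C)\bigr)
\]
has signature $(0,3)$ at these places. It is of type $\{(1,0),(0,1)\}$, so it equals $H^1(A_J)$ for a complex abelian variety $A_J$.

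By Deligne's theorem \cite{De}, the isomorphism
\[
H^1(A_J)\otimes_EH^1(C')\simeq H^1(A)\otimes_EH^1(C)
\]
is an absolute Hodge cycle. So the conjugates of $A_J$ over a field of definition of $A$, $C$, $C'$ and their endomorphisms are all isogenous to $A_J$. They are countable in number, and hence $A_J$ is defined over a number field. Enlarge $K$ so that all these isomorphisms are Galois equivariant and all monodromy groups are connected.

The derived monodromy group of $A_J$ is still $SL_3^f$, whose commutant is $E\otimes\Qlb$. Hence $A_J$ has geometric endomorphism algebra $E$, and it is absolutely simple and not CM. An isogeny $A_J\to A_{J'}$ induces an automorphism of $E$ respecting the signatures. The signature at $\tau_1$ excludes complex conjugation, so $J=J'$.

Finally, the Frobenius elements of $A$ and $A_J$ at $v$ are related by $\pi_J=c\,\pi$ with $c\in E^*$. The $6f$ weights of $SL_3^f$ are distinct. By (D), both $\pi^m$ and $\pi_J^m$ have $6f$ distinct eigenvalues for $v$ in a set of density one. The commutative semisimple algebra $E[\pi^m]$ has dimension at most $6f$, and so
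\[
\Q[\pi^m]=E[\pi^m]=\Q[\pi_J^m].
\]

\section{Proofs of the corollaries}

\subsection{Corollary \ref{cor:abelian}}
Apply Theorem \ref{thm:main} with $\rho_1$ trivial. The representation $\ad\rho_{2,\ell}$ vanishes exactly when $G^0_{2,\ell}$ is a torus.

\subsection{Corollary \ref{cor:tensor}}
By Theorem \ref{thm:main} and the hypothesis, $\tilde G$ is the derived group of $G_1^0$, so it acts faithfully in $\rho_{1,\ell}$. Let $U$ be an irreducible $G^0$-constituent of $\rho_{2,\ell}$ over $\Qlb$. As a $\tilde G$-module it is irreducible and occurs in a tensor power of $\rho_{1,\ell}$. Choose a $G^0$-constituent $U'$ of that power which is isomorphic to $U$ as a $\tilde G$-module. Then $U$ is the twist of $U'$ by the character through which $G^0$ acts on the line $\Hom_{\tilde G}(U',U)$. For a non-CM elliptic curve, $\tilde G=SL_2$.

\subsection{Corollary \ref{cor:forms}}
Over $\Qlb$, the system of a newform is the sum of the two-dimensional representations $\rho_h$ attached to its conjugates $h$. Write $\ad^0\rho_h$ for the trace zero endomorphisms. If $h$ is not CM, then $\ad^0\rho_h$ is irreducible on every open subgroup \cite{Ri}.

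By Theorem \ref{thm:main}, $\ad^0\rho_{h_2}$ is potentially equivalent to $\ad^0\rho_h$ for some conjugate $h$ of $h_1$. By Schur's lemma they differ by a character $\epsilon$ of finite order. Determinants give $\epsilon^3=1$. Self-duality and irreducibility on open subgroups give $\epsilon^2=1$. So $\epsilon$ is trivial.

The two projective representations are therefore conjugate, and $\rho_{h_2}\simeq\rho_h\otimes\psi$ for a character $\psi$. Comparing Hodge--Tate weights shows that $\psi$ has weight zero, and hence finite order.

\subsection{Corollary \ref{cor:K3}}
Let $V_i$ be the transcendental part of $H^2(X_i,\Q(1))$. By Zarhin \cite{Za}, its Mumford--Tate group is $SO(V_i)$, which is absolutely almost simple. Let $P\subset SO(V_1)\times SO(V_2)$ be the Mumford--Tate group of $V_1\oplus V_2$. The Mumford--Tate conjecture holds for this sum by \cite{An} and \cite{Co}. Hence Theorem \ref{thm:main} shows that $P\to SO(V_1)$ is an isogeny.

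The Hodge cocharacter $\mu$ of $P$ is minuscule, so it singles out one node of the Dynkin diagram. It acts on each of the absolutely irreducible representations $V_1,V_2$ with weights $1,0,\dots,0,-1$. The line of weight $1$ is stable under the centralizer of $\mu$. So both highest weights are multiples of the fundamental weight at that node. Both pair to $1$ with $\mu$, and hence they are equal. Thus $V_1\simeq V_2$ as representations of $P$, first over $\C$ and therefore over $\Q$.

\end{document}
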